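\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\title{Contractible subshifts and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the homotopy theory of subshifts, introduced by Poirier and Salo, depends on the acting group. Call a subshift semicontractible if one of its endomorphisms is null-homotopic. On the groups covered by their periodic point theorem, every nonempty semicontractible SFT has a periodic point. We show that on every infinite Kazhdan group, for example on $\SL_3(\Z)$, such an SFT can fail to have even an invariant probability measure. Signed invariant measures, on the other hand, exist whenever the group has finite cohomological dimension, and there contractible subshifts have the homology of a point in positive degrees. We also prove that strongly contractible subshifts are exactly the contractible SFTs, with no geometric assumption; that a group has the patching property if and only if it contains no expanders; and that finite periodic asymptotic dimension implies amenability.
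\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group and $\Sigma$ a finite set. The group acts on $\Sigma^G$ by $(ax)_b=x_{a^{-1}b}$, and the closed invariant sets are called \emph{subshifts}. A subshift is \emph{strongly irreducible} if any two of its patterns occur together in one point, provided their domains are at least some fixed distance apart.

One would like gluing properties of this kind to produce periodic points. Hochman \cite{Ho} showed that strong irreducibility does not do so on $\Z^2$, and for subshifts of finite type (SFTs) on $\Z^d$, $d\geq3$, the question is a well-known open problem. Poirier and Salo \cite{PS} showed that the situation improves when the gluing is performed by a block map. They call such subshifts \emph{contractible}, and prove that they have dense periodic points if $G$ is residually finite and has \emph{finite periodic asymptotic dimension}. A second geometric hypothesis, the \emph{patching property}, appears in their theorem on when gluing forces finite type.

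The subject of this paper is whether geometry is really needed in these results. For finite type, it is not. For periodic points, we find an obstruction coming from property (T), once contractibility is relaxed as follows.

\subsection{Semicontractibility}

Write $I=\{0,1\}^G$, and let $\bar0,\bar1$ be its constant points.

\begin{definition}
A block map $f:X\to Y$ is \emph{null-homotopic} if there is a block map $h:I\times X\times X\to Y$ such that
\[ h(\bar0,x,y)=f(x),\qquad h(\bar1,x,y)=f(y). \]
A subshift is \emph{semicontractible} if it has a null-homotopic endomorphism.
\end{definition}

In this language, $X$ is contractible when $\id_X$ is null-homotopic. It is \emph{strongly contractible} when the homotopy can be chosen with $h(t,x,x)=x$ for all $t$ and $x$.

If two subshifts map into each other, then one has a periodic point exactly when the other does. Semicontractibility is invariant under this equivalence, while contractibility is not. This makes it a natural hypothesis for existence theorems. Equivariant null-homotopic self-maps play a related role in topology, where Conner and Floyd \cite{CF} used them to build actions without fixed points.

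\subsection{Results}

Our main result is the second item of the following theorem. The first item adapts the periodic point theorem of \cite{PS}.

\begin{theorem}\label{thm:Main}
Let $G$ be a finitely generated group.
\begin{itemize}
\item If $G$ is residually finite and has finite periodic asymptotic dimension, then every nonempty semicontractible SFT on $G$ has a periodic point.
\item If $G$ contains an infinite subgroup with property (T), then some nonempty semicontractible SFT on $G$ has no invariant probability measure, and hence no periodic point.
\end{itemize}
\end{theorem}

See Theorems~\ref{thm:Periodic} and~\ref{thm:Kazhdan}. The second item applies to the residually finite groups $\SL_n(\Z)$, $n\geq3$. Behind it is a universality phenomenon: a Kazhdan group has one SFT without invariant probability measures into which all other such subshifts map.

Only positivity fails in this example. By an \emph{invariant $k$-charge} we mean an invariant finitely additive function from clopen sets to $k$, of total mass $1$. Write $C(X,k)$ for the locally constant functions $X\to k$, and $\cd_kG$ for the cohomological dimension of $G$ over $k$.

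\begin{theorem}
Let $k\in\{\Z,\Q\}$ and suppose $\cd_kG<\infty$. Every nonempty semicontractible subshift $X$ has an invariant $k$-charge. If $X$ is contractible, then $C(X,k)$ is the direct sum of $k$ and a projective $kG$-module.
\end{theorem}

See Theorem~\ref{thm:Projective}. The next result removes the patching property from the finite type theorem of \cite{PS}. It also answers their question of whether a contractible SFT can fail to be strongly contractible.

\begin{theorem}
On every finitely generated group, a subshift is strongly contractible if and only if it is a contractible SFT.
\end{theorem}

See Theorem~\ref{thm:Strong}. Finally, we locate the two geometric hypotheses among known notions.

\begin{theorem}
A finitely generated group has the patching property if and only if it contains no expanders. If it has finite periodic asymptotic dimension, then it is amenable.
\end{theorem}

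See Theorems~\ref{thm:Patching} and~\ref{thm:Amenable}. The first statement supplies groups without the patching property, of which \cite{PS} had no example. The second proves their conjecture that nonabelian free groups have infinite periodic asymptotic dimension.

Two larger problems remain unsolved here. We do not decide whether strongly irreducible $\Z^d$-SFTs have periodic points. Theorem~\ref{thm:Main} also falls short of giving a \emph{contractible} subshift without periodic points on a residually finite group; see Question~\ref{q:Contractible}.

\section{Preliminaries}

\subsection{Groups and subshifts}

We fix a finite symmetric generating set $S$ of $G$, with left-invariant word metric $d$ and balls $B_r$ around the identity. For $A\subset G$, the $r$-neighborhood of $A$ is $AB_r$, its $r$-interior is $A^{\circ r}=\{a: aB_r\subset A\}$, and $1_A\in I$ is its indicator function. The \emph{$r$-components} of $A$ are the components of the graph joining points of $A$ at distance at most $r$.

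A point is \emph{periodic} if its orbit is finite. Following \cite{PS}, $G$ has \emph{finite periodic asymptotic dimension} if there is $n$ such that for every $R$, some periodic $n$-coloring of $G$ has monochromatic $R$-components of bounded size.

Given a subshift $X$, a pattern is \emph{valid} if it is a restriction of a point of $X$. We say $X$ is an \emph{SFT with window $W$}, where $W$ is finite, if $x\in X$ whenever all the patterns $x|aW$ are valid. A \emph{block map} is a continuous equivariant map between subshifts. It has \emph{radius} $r$ if its output at $a$ depends only on its input on $aB_r$.

The group $G$ has \emph{property (T)}, or is \emph{Kazhdan}, if there is $\kappa>0$ such that every unitary representation with a unit vector $\xi$ satisfying $\max_{s\in S}\|s\xi-\xi\|<\kappa$ has a nonzero invariant vector. Discrete Kazhdan groups are finitely generated, and the infinite ones are nonamenable \cite{BHV}.

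\subsection{Relaxing a homotopy}

Let $\phi$ be an endomorphism of $X\subset\Sigma^G$ with a null-homotopy $h$ of radius $r$. Then $\phi$ also has radius $r$. Extend its local rule to get $\tilde\phi:\Sigma^G\to\Sigma^G$, taking $\tilde\phi=\id$ if $\phi=\id$. As in \cite{PS}, $h$ extends to a \emph{relaxation} $\tilde h:I\times\Sigma^G\times\Sigma^G\to\Sigma^G$ of radius $r$ with
\[ \tilde h(\bar0,x,y)=\tilde\phi(x),\qquad \tilde h(\bar1,x,y)=\tilde\phi(y). \]
Indeed, these formulas prescribe the local rule when $t$ is constant on $B_r$, and $h$ prescribes it when both input patterns are valid. The prescriptions are compatible, and the remaining values may be chosen freely.

\section{Periodic points and property (T)}

\subsection{Intersecting defects}

Let $X$ be a nonempty SFT with an endomorphism $\phi$ and a null-homotopy $h$ of $\phi$. Choose a radius $r$ for $h$ such that $B_r$ is a window for $X$. The \emph{defect set} of $w\in\Sigma^G$ is
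\[ D(w)=\{a\in G: w|aB_r\text{ is not valid}\}. \]
Thus $w\in X$ exactly when $D(w)=\emptyset$. The following variant of the stitching lemma of \cite{PS} combines two configurations so that defects survive only where both had defects nearby.

\begin{lemma}\label{lem:Defects}
There are $p\geq0$ and a block map $g:\Sigma^G\times\Sigma^G\to\Sigma^G$ such that
\[ D(g(x,y))\subset D(x)B_p\cap D(y)B_p \]
for all $x,y$, and $g(x,y)=\phi(x)$ whenever $x\in X$.
\end{lemma}

\begin{proof}
By compactness there is $q$ such that $w|aB_{2r}$ is valid whenever $a\notin D(w)B_q$. Put $p=q+4r$. Let $t$ be the indicator function of $D(x)B_{q+2r}$, and define $g(x,y)=z=\tilde h(t,x,y)$. If $x\in X$, then $t=\bar0$ and $z=\phi(x)$.

Suppose $a\notin D(x)B_p$. On $aB_{2r}$, the configuration $t$ vanishes and $x$ is valid. Hence $z|aB_r$ occurs in $\phi(X)$.

Suppose $a\notin D(y)B_p$, so that $y|aB_{2r}$ is valid. If $a\in D(x)B_q$, then $t\equiv1$ on $aB_{2r}$, and again $z|aB_r$ occurs in $\phi(X)$. Otherwise $x|aB_{2r}$ is valid too, and $z|aB_r$ occurs in the image of $h$. In every case $a\notin D(z)$.
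\end{proof}

\begin{theorem}\label{thm:Periodic}
If $G$ is residually finite and has finite periodic asymptotic dimension, then every nonempty semicontractible SFT has a periodic point.
\end{theorem}

\begin{proof}
Keep the notation above. Let $n$ be the number of colors from the definition of the dimension, and put $\rho=np+r$. Take a periodic $n$-coloring whose monochromatic $2\rho$-components have size at most $m$. Choose a normal subgroup $H$ of finite index which fixes the coloring and meets $B_{2\rho m}$ trivially. It permutes the components freely: if $b\in H$, $bC=C$ and $a\in C$, then $a^{-1}ba\in H\cap B_{2\rho m}$.

Fix $x^*\in X$ and one component from each $H$-orbit. For each color $i$, let $x_i$ agree with $bx^*$ on $bCB_\rho$, for all $b\in H$ and all chosen components $C$ of color $i$. These sets are pairwise disjoint. Write one fixed symbol elsewhere. Then $x_i$ is fixed by $H$, and $D(x_i)B_{np}$ contains no cell of color $i$.

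Put $z_1=x_1$ and $z_i=g(z_{i-1},x_i)$. The configuration $z_n$ is fixed by $H$, and $D(z_n)\subset\bigcap_iD(x_i)B_{np}=\emptyset$.
\end{proof}

\subsection{A universal subshift without invariant measures}

We read $x\in(\Z^S)^G$ as a flow which sends $x_a(s)$ units from $a$ to $as$. Its divergence is
\[ \dv x(a)=\sum_{s\in S}\bigl(x_a(s)-x_{as^{-1}}(s)\bigr). \]

\begin{definition}
For $K\geq1$, let $P_K$ be the SFT of flows $x$ with $|x_a(s)|\leq K$ and $\dv x(a)\geq1$ for all $a\in G$, $s\in S$.
\end{definition}

Such flows are the Ponzi schemes of Block and Weinberger \cite{BW}. The function $x\mapsto\dv x(1_G)$ has integral zero against any invariant probability measure, so $P_K$ carries no such measure.

The two ingredients of the next proof, the Koopman representation and Hahn--Banach separation, are standard. What matters for us is that $K$ does not depend on $Z$.

\begin{lemma}\label{lem:Universal}
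Let $G$ be Kazhdan. There is $K$ such that every zero-dimensional compact Hausdorff $G$-space $Z$ without an invariant Radon probability measure admits a continuous equivariant map to $P_K$.
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$. We first show that every Radon probability measure $\mu$ on $Z$ satisfies
\begin{equation}\label{eq:Gap}
\max_{s\in S}\|s\mu-\mu\|\geq\kappa^2,
\end{equation}
in the norm dual to the supremum norm. Enumerate $G=\{a_1,a_2,\ldots\}$ and put $\nu=\sum_i2^{-i}a_i\mu$. This measure is quasi-invariant, so $G$ acts unitarily on $L^2(\nu)$ by
\[ a\xi=\sqrt{d(a\nu)/d\nu}\;(\xi\circ a^{-1}). \]
There is no invariant unit vector $\zeta$, since $|\zeta|^2\nu$ would be an invariant probability measure. For $\xi=\sqrt{d\mu/d\nu}$ we have $s\xi=\sqrt{d(s\mu)/d\nu}$. The inequality $(\sqrt u-\sqrt v)^2\leq|u-v|$ gives $\|s\xi-\xi\|^2\leq\|s\mu-\mu\|$, and \eqref{eq:Gap} follows.

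Now consider the convex set
\[ \mathcal D=\Bigl\{\sum_{s\in S}(F_s-F_s\circ s): F_s:Z\to[-1,1]\text{ continuous}\Bigr\}. \]
We claim that it meets the open convex set $\mathcal O$ of continuous functions everywhere greater than $\kappa^2/2$. If not, there is a nonzero continuous functional $\mu$ with $\sup_{\mathcal D}\mu\leq\inf_{\mathcal O}\mu$. It is bounded below on $\mathcal O$, hence positive, so we may normalize it to a probability measure. Then
\[ \sum_{s\in S}\|\mu-s\mu\|=\sup_{\mathcal D}\mu\leq\kappa^2/2, \]
contradicting \eqref{eq:Gap}.

Choose functions $F_s$ witnessing the claim, and an integer $M$ with $M\kappa^2/2\geq2|S|+1$. Since $Z$ is zero-dimensional, there are locally constant $E_s:Z\to\Z$ with $|E_s-MF_s|\leq1$. They satisfy
\[ |E_s|\leq M+1,\qquad \sum_{s\in S}(E_s-E_s\circ s)\geq1. \]
Therefore $\psi(z)_a(s)=E_s(a^{-1}z)$ defines a continuous equivariant map $\psi:Z\to P_{M+1}$. The number $K=M+1$ depends only on $\kappa$ and $|S|$.
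\end{proof}

\subsection{The counterexample}

Two flows can be glued by slow interpolation, at the price of a larger bound on the flow. Property (T) lets us restore the original bound by a block map.

\begin{theorem}\label{thm:Kazhdan}
If $G$ contains an infinite Kazhdan subgroup, then there is a nonempty semicontractible SFT on $G$ without an invariant probability measure.
\end{theorem}

\begin{proof}
Suppose first that $G$ itself is infinite and Kazhdan, and take $K$ from Lemma~\ref{lem:Universal}. Since $G$ is nonamenable, its Stone--\v Cech compactification has no invariant probability measure. Applying the lemma to it shows that $P_K\neq\emptyset$.

Put $L=2K|S|+1$. For $t\in I$ let
\[ \tau_a=\min\bigl(L,\,d(a,t^{-1}(0))\bigr), \]
where the distance to the empty set is infinite. For $x,y\in P_K$ define a flow $c=c(t,x,y)$ by
\[ c_a=(L-\tau_a)x_a+\tau_ay_a. \]
This formula is a block map, and $|c_a(s)|\leq LK$. Since $\tau$ is $1$-Lipschitz,
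\begin{align*}
\dv c(a)&=(L-\tau_a)\dv x(a)+\tau_a\dv y(a)
 +\sum_{s\in S}(\tau_a-\tau_{as^{-1}})(y-x)_{as^{-1}}(s)\\
&\geq L-2K|S|=1.
\end{align*}
Thus $c:I\times P_K\times P_K\to P_{LK}$, with $c(\bar0,x,y)=Lx$ and $c(\bar1,x,y)=Ly$.

The subshift $P_{LK}$ has no invariant probability measure, so Lemma~\ref{lem:Universal} gives a block map $\psi:P_{LK}\to P_K$. Then $\psi\circ c$ is a null-homotopy of the endomorphism $x\mapsto\psi(Lx)$ of $P_K$.

In general, build this SFT on an infinite Kazhdan subgroup $H$, and use the same forbidden patterns on $G$. A point of the resulting SFT is an independent choice of an $H$-point on each left coset of $H$. The homotopy can be applied coset by coset. An invariant probability measure would restrict to one on the $H$-subshift, so none exists.
\end{proof}

By Lemma~\ref{lem:Universal}, a Kazhdan group has a nonempty contractible subshift without invariant probability measures exactly when the following has a positive answer.

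\begin{question}\label{q:Contractible}
Is there a block map from a nonempty contractible subshift to $P_K$?
\end{question}

\section{Homology of contractible subshifts}

In this section $k\in\{\Z,\Q\}$. Tensor products are over $k$ and carry the diagonal action. We use two standard facts about a $kG$-module $N$ which is free over $k$ \cite{Br}: the product $P\otimes N$ is projective whenever $P$ is, and
\[ \Ext^j_{kG}(N,M)\cong H^j(G,\Hom_k(N,M))=0\quad\text{for }j>\cd_kG. \]
The dimension shifting below is close to arguments with the module of bounded functions on $G$ in \cite{Be,CK}. The dynamical input is an expansion of the homotopy in its time variables.

\begin{theorem}\label{thm:Projective}
Suppose $\cd_kG<\infty$, and let $X$ be a nonempty semicontractible subshift. Put $C=C(X,k)$ and $\bar C=C/k$. Then the sequence of $kG$-modules
\begin{equation}\label{eq:Seq}
0\to k\to C\to\bar C\to0
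\end{equation}
splits; equivalently, $X$ has an invariant $k$-charge. If $X$ is contractible, then $\bar C$ is projective.
\end{theorem}

\begin{proof}
A refining sequence of finite clopen partitions generating the topology gives a $k$-basis of $C$ containing $1$. So $C$ and $\bar C$ are free over $k$. Let $F$ be the free $k$-module on the nonempty finite subsets of $G$. These subsets have finite stabilizers, and $G$ is torsion-free if $k=\Z$. Hence $F$ is a projective $kG$-module.

Let $h$ be a null-homotopy of an endomorphism $\phi$. Write $\Phi$ for precomposition with $\phi$, on $C$, on $\bar C$, and simultaneously on all factors of their tensor products. For $f\in C$ and finite $U\subset G$, define
\[ f_U(x,y)=\sum_{V\subset U}(-1)^{|U\setminus V|}f\bigl(h(1_V,x,y)\bigr), \]
an element of $C(X\times X,k)=C\otimes C$. The function $f\circ h$ reads only finitely many time coordinates, and $f_U=0$ if $U$ contains any other coordinate. M\"obius inversion gives
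\[ \sum_{U\neq\emptyset}f_U(x,y)=f(\phi y)-f(\phi x). \]
Moreover $(af)_{aU}=a(f_U)$, and $f_U=0$ if $f$ is constant and $U\neq\emptyset$. We thus have $kG$-linear maps
\begin{align*}
\iota&:C\otimes\bar C\to F\otimes C\otimes C,& e\otimes\bar f&\mapsto\sum_{U\neq\emptyset}U\otimes\bigl(e(\phi x)f_U(x,y)\bigr),\\
\pi&:F\otimes C\otimes C\to C\otimes\bar C,& U\otimes e\otimes f&\mapsto e\otimes\bar f.
\end{align*}
Functions of $x$ alone vanish in $C\otimes\bar C$, so $\pi\iota=\Phi$. Tensoring with further copies of $\bar C$, we see that for every $n\geq1$, the endomorphism $\Phi$ of $C\otimes\bar C^{\otimes n}$ factors through a projective module.

Tensor \eqref{eq:Seq} with $\bar C^{\otimes n}$. For any $kG$-module $M$, this gives an exact sequence
\[ \Ext^n(C\otimes\bar C^{\otimes n},M)\to\Ext^n(\bar C^{\otimes n},M)\to\Ext^{n+1}(\bar C^{\otimes(n+1)},M) \]
whose maps commute with the action of $\Phi$. This action is zero on the left term. So if it is nilpotent on the right term, it is nilpotent on the middle one. The right term vanishes for $n\geq\cd_kG$. By downward induction, $\Phi$ acts nilpotently on $\Ext^1(\bar C,M)$.

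But $\Phi$ is an endomorphism of \eqref{eq:Seq} which is the identity on $k$, so it fixes the class of this sequence in $\Ext^1(\bar C,k)$. That class is therefore zero. If $\phi=\id$, nilpotence says that $\Ext^1(\bar C,M)=0$ for all $M$, so $\bar C$ is projective.
\end{proof}

\begin{corollary}
If $\cd_kG<\infty$ and $X$ is nonempty and contractible, then
\[ H_j(G,M)\cong H_j(G,C(X,k)\otimes M) \]
for every $kG$-module $M$ and every $j\geq1$.
\end{corollary}

\begin{proof}
We have $C\otimes M\cong M\oplus(\bar C\otimes M)$. The second summand is a direct summand of a module induced from the trivial subgroup, so it has no homology in positive degrees.
\end{proof}

Since $\cd_\Q\SL_3(\Z)<\infty$, the example of Theorem~\ref{thm:Kazhdan} on this group has an invariant $\Q$-charge. In particular it admits no block map to the flows of divergence exactly $1$. This is why $P_K$ had to be defined by an inequality.

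\section{Strong contractibility}

A subshift $X$ has the \emph{topological Markov property} \cite{BGMT} if for every finite $A\subset G$ there is a finite \emph{memory set} $M\supset A$ with the following property. Whenever $x,y\in X$ agree on $M\setminus A$, the configuration equal to $y$ on $A$ and to $x$ elsewhere belongs to $X$.

The finite type theorem of \cite{PS} enlarges a valid region by gluing, and loses a margin at each step. We avoid this loss by keeping both inputs of the homotopy fixed and changing the time parameter one cell at a time.

\begin{theorem}\label{thm:Strong}
The following are equivalent for a subshift $X\subset\Sigma^G$:
\begin{enumerate}
\item $X$ is strongly contractible;
\item $X$ is contractible and has the topological Markov property;
\item $X$ is a contractible SFT.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $X\neq\emptyset$.

(1 $\implies$ 2): Let $h$ be a strong contraction of radius $r$. Given $A$, put $M=AB_{4r}$, and suppose $x,y\in X$ agree on $M\setminus A$. The point $z=h(1_{AB_{2r}},x,y)$ equals $y$ on $AB_r$ and equals $x$ outside $AB_{3r}$. Any remaining cell $a$ has $aB_r\subset M\setminus A$, so $z_a=h(1_{AB_{2r}},x,x)_a=x_a$. Thus $z$ is the required point.

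(2 $\implies$ 3): Let $h$ be a contraction of radius $r$, and let $M$ be a memory set for $B_r$. We show that $MB_r$ is a window. Suppose all the patterns $x|aMB_r$ of $x\in\Sigma^G$ are valid. Fix $y\in X$, and for finite $U$ put $z^U=\tilde h(1_U,y,x)$.

We prove $z^U\in X$ by induction, starting from $z^\emptyset=y$. Let $z^U\in X$ and $U'=U\cup\{a\}$. Choose $x'\in X$ agreeing with $x$ on $aMB_r$. Then $z'=h(1_{U'},y,x')\in X$ agrees with $z^{U'}$ on $aM$. Also $z^{U'}$ agrees with $z^U$ outside $aB_r$. So $z'$ and $z^U$ agree on $aM\setminus aB_r$, and inserting $z'|aB_r$ into $z^U$ gives a point of $X$. This point is $z^{U'}$.

As $U$ exhausts $G$, the points $z^U$ converge to $x$. Hence $x\in X$.

(3 $\implies$ 1): Apply Lemma~\ref{lem:Defects} with $\phi=\id$. Let $c(t,x,y)$ copy $x$ where $t$ is $0$ and $y$ where $t$ is $1$, and put
\[ h'(t,x,y)=g(c(t,x,y),x). \]
Since $D(x)=\emptyset$, this lies in $X$. It equals $c(t,x,y)$ whenever the latter is in $X$, which covers the cases $t=\bar0$, $t=\bar1$ and $x=y$.
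\end{proof}

\section{The two group properties}

\subsection{The patching property}

The \emph{$r$-almost-union} of $A,A'\subset G$, defined in \cite{PS}, can be written as
\[ A\overset{r}{\cup}A'=\bigl(A^{\circ r}\cup(A\setminus A'B_r)\bigr)\cup\bigl(A'^{\circ r}\cup(A'\setminus AB_r)\bigr). \]
The group has the \emph{patching property} if for every $r$ there is $R$ such that every finite set can be obtained from the balls $aB_R$ by repeatedly taking $r$-almost-unions and subsets.

Call a finite set $V\subset G$ a \emph{$(k,\epsilon)$-expander} if $|UB_k\cap V|\geq(1+\epsilon)|U|$ for all $U\subset V$ with $|U|\leq|V|/2$. We say $G$ \emph{contains expanders} if, for some $k\geq1$ and $0<\epsilon\leq1$, it contains arbitrarily large $(k,\epsilon)$-expanders. By a theorem of Hume \cite{Hu}, this fails exactly when the separation profile of $G$ is sublinear.

\begin{theorem}\label{thm:Patching}
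The group $G$ has the patching property if and only if it does not contain expanders.
\end{theorem}

\begin{proof}
Suppose $G$ does not contain expanders. Given $r\geq1$, put $\epsilon=1/(|B_r||B_{2r}|)$. Let $N$ bound the size of $(2r,\epsilon)$-expanders, and let $R=rN$. We obtain each finite set $W$ by induction on $|W|$.

If $|W|\leq N$, then either $W$ is $r$-connected and lies in a ball of radius $R$, or it is the almost-union of two smaller sets at distance greater than $r$.

If $|W|>N$, choose $U\subset W$ violating the expander condition, and put
\[ U'=W\setminus U,\qquad E=U\cap U'B_{2r},\qquad E'=U'\cap UB_{2r}. \]
Then $|E'|<\epsilon|U|$ and $E\subset E'B_{2r}$, so $EB_r$ and $E'B_r$ have fewer than $|U|$ elements each. Hence $A=U\cup EB_r$ and $A'=U'\cup E'B_r$ are both smaller than $W$. We have $E\subset A^{\circ r}$, and $U\setminus E\subset A\setminus A'B_r$ because $A'B_r\subset U'B_{2r}$. The symmetric statements hold for $U'$. Thus $W\subset A\overset{r}{\cup}A'$.

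Conversely, suppose there are arbitrarily large $(k,\epsilon)$-expanders. Put
\[ \eta=\frac{\epsilon}{8|B_k|},\qquad \eta'=\frac{\eta}{|B_k|},\qquad r=2jk, \]
where $j\geq1$ satisfies $(1+\epsilon)^j\eta'>1/2$. Given $R$, take a $(k,\epsilon)$-expander $V$ with $|V|\geq2|B_R|$, and let $\mu$ be its uniform probability measure. Any two subsets of $V$ of measure at least $\eta'$ are within distance $r$, since their $jk$-neighborhoods each cover more than half of $V$.

For $T\subset V$ write $\partial T=T\cap(V\setminus T)B_k$. Call $W\subset G$ \emph{large} if there is $T\subset W\cap V$ with
\[ \mu(T)>1/2,\qquad \mu(\partial T\setminus W^{\circ r})\leq\eta. \]
The set $V$ is large, supersets of large sets are large, and balls of radius $R$ are not. It therefore suffices to show that if $W=A\overset{r}{\cup}A'$ is large, then so is $A$ or $A'$.

Split a witness $T$ for $W$ as $T_1\sqcup T_2$, where
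\[ T_1\subset A^{\circ r}\cup(A\setminus A'B_r),\qquad T_2\subset A'^{\circ r}\cup(A'\setminus AB_r). \]
By symmetry assume $\mu(T_1)>1/4$. Let $a\in\partial T_1\setminus A^{\circ r}$. Then $aB_r$ misses $A'$. In particular $aB_k$ misses $T_2$, so $a\in\partial T$. Also $aB_r\not\subset A$, so $aB_r\not\subset W$. We conclude that
\[ \mu(\partial T_1\setminus A^{\circ r})\leq\mu(\partial T\setminus W^{\circ r})\leq\eta. \]

If $\mu(T_1)>1/2$, then $T_1$ witnesses that $A$ is large. Otherwise expansion gives $\mu(\partial T_1)\geq\epsilon/(4|B_k|)=2\eta$, and so $\mu(A^{\circ r}\cap V)\geq\eta$. The set $V\setminus A$ is at distance greater than $r$ from $A^{\circ r}$, which forces $\mu(V\setminus A)<\eta'$. Now $A\cap V$ has measure greater than $1/2$ and boundary of measure at most $|B_k|\eta'=\eta$. Again $A$ is large.
\end{proof}

Groups which embed coarsely in a Hilbert space contain no expanders (see \cite{Hu}), so they have the patching property. This includes all amenable groups. Osajda \cite{Os} constructed groups whose Cayley graphs contain expanders isometrically, and embedded such groups in finitely presented ones. Containing expanders passes to finitely generated overgroups, so there are finitely presented groups without the patching property.

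\subsection{Periodic asymptotic dimension}

The last result parallels Guentner's observation that a box space with property A comes from an amenable group \cite{Ro}.

\begin{theorem}\label{thm:Amenable}
A group of finite periodic asymptotic dimension is amenable.
\end{theorem}

\begin{proof}
If $G$ is nonamenable, there is $\epsilon>0$ with $|AB_1|\geq(1+\epsilon)|A|$ for all finite $A$. Consider a periodic $n$-coloring whose monochromatic $2j$-components are finite. Let every cell of each such component $C$ send mass $1/|C|$ to every cell of $CB_j$.

Each cell sends at least $(1+\epsilon)^j$ in total. Each cell receives at most $n$, because the sets $CB_j$ of one color are disjoint. The transport is invariant under the stabilizer $H$ of the coloring, which has finite index. Summing it over the $H$-orbits of pairs, first by sender and then by receiver, gives $(1+\epsilon)^j\leq n$. So no fixed $n$ works for all $j$.
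\end{proof}

\end{document}
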